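# Asymptotics of the Error Term in Repeated Games with Incomplete Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a finite zero-sum repeated game with incomplete information on one side, the $n$-stage value $v_n$ exceeds its limit $\operatorname{cav}u$ by $O(n^{-1/2})$. Convergence of $\sqrt n\,(v_n-\operatorname{cav}u)$ has been established only for special families of games. We prove it for every game with at most three states, and for every game with any number of states in which $\operatorname{cav}u$ is piecewise affine. Nothing is assumed about optimal strategies. The main tool is a theorem that transfers convex functions, subject to semialgebraic first- and second-order constraints, from one scale to a coarser one. Arbitrary games with four or more states remain open.

**Keywords.** Repeated games, incomplete information, martingale control, semialgebraic geometry, Lipschitz stratification.

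**MSC codes.** 91A20, 91A27, 14P10, 26B25, 03H05.

## 1. Introduction

We study the second term in the expansion of the value of a long zero-sum game in which only one player knows what is being played. For large classes of such games, we show that this term has a limit on the square-root scale.

The model is due to Aumann and Maschler [1]. A state $k\in\{1,\dots,K\}$ is drawn according to a prior $p$ in the simplex $\Delta$ and told to Player 1, the maximizer. A finite matrix game $A^k$ is then played $n$ times. Actions are observed and payoffs are not. Let $V_n(p)$ be the value for the total payoff, and let $v_n=V_n/n$. Let $u(p)$ be the value of the matrix $\sum_kp_kA^k$, and let $\operatorname{cav}u$ be the least concave majorant of $u$. Then
$$0\le v_n(p)-\operatorname{cav}u(p)\le Cn^{-1/2}.\tag{1.1}$$
Zamir [23] showed that the order $n^{-1/2}$ is attained. We ask whether
$$\lim_{n\to\infty}\sqrt n\,\bigl(v_n(p)-\operatorname{cav}u(p)\bigr)\quad\text{exists.}\tag{1.2}$$

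Player 1 controls a martingale of beliefs with steps of order $n^{-1/2}$, so one expects a limiting diffusion problem. The difficulty is that its running reward is discontinuous. When $u$ is not concave, the martingale must also stay in thin layers around the set $\{u=\operatorname{cav}u\}$. Their widths are different powers of $n$, and the reward depends on the position inside them. We therefore do not identify a limiting problem. We compare two horizons directly.

### 1.1. Summary of contributions

(i) ***Transfer of convex potentials.*** Theorem 2.4 starts from a convex function that satisfies semialgebraic constraints on its gradient and on its Jensen gaps at a small scale. It produces a nearby convex function that satisfies the corresponding constraints at a larger small scale.

(ii) ***Convergence of the error term.*** Theorem 3.2 proves (1.2) under one geometric condition on the sublevel sets of the gap between $\operatorname{cav}u$ and a tangent plane.

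(iii) ***Games covered.*** Corollary 3.3 verifies the condition, and hence (1.2) at every prior, when $K\le3$ or when $\operatorname{cav}u$ is piecewise affine. The second class contains every game in which full revelation is asymptotically optimal.

We do not prove (1.2) for all games. We also obtain neither a formula for the limit nor a rate.

### 1.2. Literature survey

Mertens and Zamir [15, 16] proved (1.2) for a class of two-state games and expressed the limit through the normal density. De Meyer [4, 5] extended this by duality to games in which the informed player has a unique, completely mixed non-revealing optimal strategy that does not depend on the prior. Other families were solved explicitly by Heuer [12] and by Domansky and Kreps [7]. De Meyer [6] and Gensbittel [9] obtained continuous-time limits for games whose stage reward reduces to a maximal covariance.

The closest general result is due to Sandomirskiy [21]. For games with $u\equiv0$, he gives nearly complementary conditions for $V_n$ to be bounded or of order $\sqrt n$. He notes that the existence of the limit is open for the second class. Corollary 3.3 answers that question, and it also allows $u$ to be non-concave.

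Semialgebraic arguments for limits of values go back to Bewley and Kohlberg [2]. We use Lipschitz stratifications [17, 18] in the uniform form of Halupczok and Yin [11], who also work in a non-archimedean field. We also use Lipschitz cells [13, 19], the calculus of differences of convex functions [22], Robinson's asymptotic numbers [20], and the ordering argument of Brezis and Browder [3].

### 1.3. Notation

Random vectors take finitely many values. We write $\|w\|=(\mathbb E|w|^2)^{1/2}$, while $|w|\le c$ is meant surely. The *Jensen gap* of $f$ is
$$J_f(X)=\mathbb Ef(X)-f(\mathbb EX).$$
The unit ball is $\mathbb B$, and $P_x$ is the orthogonal projection onto the tangent space at $x$. In geometric statements, $C$ depends only on the dimension and on the complexity of the semialgebraic data, that is, the number and degrees of the defining polynomials. It does not depend on their coefficients.

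We work in a countably saturated nonstandard extension ${}^*\mathbb R$, where "finitely many values" means hyperfinitely many. The standard part is $\operatorname{st}$, and $o(1)$ denotes an infinitesimal.

### 1.4. Outline of the article

Section 2 states the transfer theorem. Section 3 states and applies the convergence theorem, and Section 4 concludes. Appendices A and B contain the proofs for Sections 2 and 3.

## 2. Transfer of convex potentials

### 2.1. Review of semialgebraic geometry

A convex function $c$ *controls* a map $F$ if $|\mathbb EF(X)-F(\mathbb EX)|\le J_c(X)$ for all $X$. Put
$$\|F\|_{\rm DC}=\operatorname{Lip}F+\inf\{\operatorname{Lip}c:\ c\text{ controls }F\}.$$
We use three published results. In the first two, all objects can be chosen semialgebraically in families.

**(F1)** [13, 19] Up to a nowhere dense set, a bounded open semialgebraic set is a union of at most $C$ cells. After a permutation of coordinates, each cell has the form $\{x\in U,\ a(x)<y<b(x)\}$ with $a,b$ of class $C^1$ and $|\nabla a|,|\nabla b|\le C$. Any two points of $U$ are joined in $U$ by a path of length at most $C$ times their distance.

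**(F2)** [11, 17, 18] A compact semialgebraic set has a Lipschitz stratification, with closed skeleta $X^0\subset X^1\subset\cdots$, such that $X^j\setminus X^{j-1}$ is empty or a $C^1$ manifold of dimension $j$. It has the following extension property. If $v$ is a 1-Lipschitz vector field tangent to the strata of $X^{j-1}$, then $x\mapsto P_xv(x)$ is $C$-Lipschitz on $X^j$. This is Mostowski's extension lemma (see [18, Prop. 1.5] and its proof). The uniformity of the constants in families is the main theorem of [11].

**(F3)** [22, Lemma 4.8] Suppose that a continuous function on an open convex set agrees at each point with one of $F_1,\dots,F_m$, and that $c_i$ controls $F_i$. Then it is controlled by $\sum_{i,j}(c_i+c_j+\frac12|F_i-F_j|)$.

From these we derive the following decomposition in Appendix A.2.

**Proposition 2.1.** *Let $\Sigma$ be a closed, nowhere dense semialgebraic subset of a closed ball in $\mathbb R^d$. There are closed semialgebraic sets $T_0\subset\dots\subset T_m$, with $T_0$ finite and nonempty and $T_m$ the ball, having the following property.*

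*Let $x_0\in T_l\setminus T_{l-1}$ and $D=\operatorname{dist}(x_0,T_{l-1})$. There are $k\ge1$, affine coordinates $(s,z)\in\mathbb R^k\times\mathbb R^{d-k}$ centered at $x_0$ with distortion at most $C$, and a map $\psi$ with $\psi(0)=0$ and $D\psi(0)=0$. Writing $y=z-\psi(s)$, the following hold for $|s|,|y|\le D/C$.*

1. *$T_l=\{y=0\}$, and $|D^j\psi|\le CD^{1-j}$ for $j=2,3$.*
2. *There are Lipschitz semialgebraic maps $\zeta_1,\dots,\zeta_k$ with*
$$|\zeta_i|\le C|y|/D,\qquad|\partial_y\zeta_i|\le C/D,\qquad|\partial_s\zeta_i|\le C|y|/D^2.$$
*The local flow of every linear combination of the fields $\partial_{s_i}+\zeta_i\cdot\partial_y$ preserves $\Sigma$.*

*All objects depend semialgebraically on $\Sigma$, within a given family, and on $x_0$.*

### 2.2. Problem setup and motivation

Fix positive infinitesimals $\lambda'\le\lambda$, and put $\kappa=\lambda'/\lambda$ and $L=\log(1/\lambda)$. A number is *negligible* if its modulus is at most $\lambda^\alpha$ for some real $\alpha>0$. Let $\mathfrak m$ be the set of negligible numbers. A positive number is *coarse* if neither it nor its inverse is negligible. Positive reals and powers of $L$ are coarse. "At coarse distance" means at distance at least some coarse number.

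We use two standard principles. An internal set of coarse numbers has a coarse infimum. An internal property that holds for all large coarse $R$ also holds for $R=\lambda^{-\eta}$ for all small real $\eta>0$ (overspill).

Let $\mathcal O$ be the ring of numbers bounded in modulus by a coarse number. A maximal subfield $\Bbbk\subset\mathcal O$ containing $\mathbb R$ is real closed, and $\mathcal O=\Bbbk+\mathfrak m$ [8]. If $\lambda^N\le|x|\le\lambda^{-N}$ for a finite $N$, define
$$v(x)=\operatorname{st}\bigl(\log|x|/\log\lambda\bigr).$$
Then $x\in c\lambda^{v(x)}(1+\mathfrak m)$ for some $c\in\Bbbk$.

Let $\mathbb F$ be the real closure in ${}^*\mathbb R$ of $\Bbbk(\lambda^\gamma:\gamma\in\mathbb R)$. A finite sum $\sum c_i\lambda^{\gamma_i}$ has the sign of its leading term, and the same is true with $\lambda'$ in place of $\lambda$. Hence there is an embedding of ordered fields $\sigma:\mathbb F\to{}^*\mathbb R$ that fixes $\Bbbk$ and sends $\lambda^\gamma$ to $\lambda'^\gamma$. Writing $x=c\lambda^\gamma(1+e)$ with $|e|\le\lambda^\alpha$ gives
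$$\sigma x\in\kappa^{v(x)}x\,(1+\mathfrak m)\qquad(0\ne x\in\mathbb F).\tag{2.1}$$
In particular, $\sigma x-x\in\mathfrak m$ for $x\in\mathbb F\cap\mathcal O$. By the Tarski–Seidenberg theorem, $\sigma$ preserves all semialgebraic relations.

Applying $\sigma$ to the coefficients of an $\mathbb F$-semialgebraic object $X$ gives an object $X'$. The two look alike at coarse scales, but the small features of $X'$ are smaller than those of $X$. Our aim is to carry convex functions from the primed picture to the unprimed one.

### 2.3. Statement of main results and overview of proofs

Let $\Omega\subset{}^*\mathbb R^d$ be an internal open convex set inside a ball of coarse radius. Let $\chi$ be an $\mathbb F$-semialgebraic coloring of that ball with a standard finite number of colors. It is locally constant off a closed, nowhere dense $\mathbb F$-semialgebraic set $\Sigma$.

Each color $i$ carries an internal closed convex set $G_i$ and an internal functional $\varrho_i(w)\ge0$ of the law of a random vector. We require, for some coarse $\Lambda\ge1$, that
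$$|\varrho_i(w)-\varrho_i(\tilde w)|\le\Lambda\|w-\tilde w\|,\qquad\varrho_i(w)=0\ \text{ if }\|w\|>\Lambda.$$

**Assumption 2.2.** The internal function $f'$ is convex and $\Lambda$-Lipschitz on $\Omega$. At every $x\in\Omega\setminus\Sigma'$, with $i=\chi'(x)$,
$$\partial f'(x)\subset G_i,\qquad J_{f'}(x+\lambda'w)\ge\lambda'^2\varrho_i(w).$$
The inequality is required for every $w$, centered or not, such that $\lambda'w$ is negligible and $x+\lambda'w\in\Omega$.

**Definition 2.3.** Let $I(x)$ be the set of colors that $\chi$ takes off $\Sigma$ within distance $\delta\lambda$ of $x$. A convex function $f$ is *$\delta$-admissible at $x$* if
$$\partial f(x)\subset\operatorname{conv}\bigcup_{i\in I(x)}G_i+\delta\mathbb B\tag{2.2}$$
and, for all centered $w$ with $|w|\le\lambda^{-1/2}$,
$$J_f(x+\lambda w)\ge\lambda^2\Bigl(\min_{i\in I(x)}\varrho_i(w)-\delta\Bigr).\tag{2.3}$$

**Theorem 2.4.** *Suppose Assumption 2.2 holds. Let $U\subset\Omega$ be internally compact and at coarse distance from $\partial\Omega$, and let $\delta$ be coarse. Then there is an internal convex function $f$ with $|f-f'|\le\delta$ on $\Omega$ that is $\delta$-admissible on $U$.*

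The proof, in Appendix A.3, is an induction on $d$. Near a sheet of Proposition 2.1 we straighten $\Sigma$ and average along the sheet. Both constraints then become gradient constraints on a transversal slice, where the induction hypothesis applies. Near the finite set $T_0$ we glue finitely many blow-ups of $f'$. Convexity orders these blow-ups, and this is where $\lambda'\le\lambda$ is used.

## 3. Error analysis for repeated games

### 3.1. Problem setup

For a random vector $X$ in $\mathbb R^K$, put
$$H(X)=\min_\tau\ \mathbb E\max_i\sum_{k,j}X_kA^k_{ij}\tau_j,$$
where $\tau$ ranges over the mixed actions of Player 2. Then $H(q)=u(q)$ for constant $q$, and $|H(X)-H(\tilde X)|\le C\,\mathbb E|X-\tilde X|$. The values satisfy the recursion [10, Prop. 3.5]
$$V_{m+1}(q)=\max\{H(X)+\mathbb EV_m(X):\ \mathbb EX=q\},\qquad V_0=0.\tag{3.1}$$
We extend $V_m$ and $u$ homogeneously to $\mathbb R^K_+$. After reweighting by $|X|_1$, (3.1) holds on this cone. We also use the standard facts that $V_m$ is concave and $Cm$-Lipschitz, and that $V_{m+m'}\le V_m+V_{m'}$ [14, Ch. V].

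A prior on the boundary of $\Delta$ defines a game with fewer states, so let $p$ be interior. Choose an affine $\ell\ge\operatorname{cav}u$ with equality at $p$. Put
$$g=\ell-\operatorname{cav}u,\qquad D=\{q\in\Delta:\ g(q)=0\}.$$
The function $g$ is convex, Lipschitz and semialgebraic.

### 3.2. Statement of main results and overview of proofs

**Assumption 3.1.** There is a compact semialgebraic set $E$, possibly empty, of extreme points of $D$ with the following property. For every $\eta>0$ there are $N$ and $C$ such that, for all small $t>0$, some polytope $Q\subset\Delta$ with at most $N$ vertices satisfies
$$\{q\in\Delta:\ g(q)\le t,\ \operatorname{dist}(q,E)\ge\eta\}\ \subset\ Q\ \subset\ \{g\le Ct\}.$$

**Theorem 3.2.** *Under Assumption 3.1, $\sqrt n\,(v_n(p)-\operatorname{cav}u(p))$ converges.*

The proof, in Appendix B, shows that the normalized error at an infinite horizon $n$ is at most that at any horizon $n'\ge n$, up to an infinitesimal. Assumption 3.1 confines the beliefs to a polytope, where barycentric coordinates turn them into a nonnegative martingale. We compare the two value functions after a diagonal rescaling of these coordinates. If the comparison fails, an ordering argument finds a point where it fails maximally. Theorem 2.4 then yields a strict supersolution near that point, which is a contradiction.

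### 3.3. Example applications

**Corollary 3.3.** *The limit (1.2) exists at every prior if $\operatorname{cav}u$ is piecewise affine, or if $K\le3$.*

*Proof.* Both conditions pass to faces of $\Delta$, so it suffices to check Assumption 3.1. If $\operatorname{cav}u$ is piecewise affine or $K\le2$, take $E=\emptyset$ and $Q=\{g\le t\}$.

Let $K=3$, and let $E$ be the set of all extreme points of $D$. If $D$ is a point, take $Q=D$. Otherwise the boundary of the planar semialgebraic set $D$ consists of the compact set $E$ and finitely many open edges. If $D$ is a segment, we count both of its sides. Choose a finite set $E_0\subset E$ that contains the endpoints of the edges and cuts the rest of the boundary into arcs of diameter less than $\eta$. Then $\operatorname{conv}E_0$ contains every point of $D$ at distance at least $\eta$ from $E$.

Consider an edge that is not contained in $\partial\Delta$ with its outer side facing outward. Choose orthogonal coordinates in which it is $(0,1)\times\{0\}$, with outer side $y>0$. The width
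$$w_t(s)=\max\{y:\ (s,y)\in\Delta,\ g(s,y)\le t\}$$
is concave and nonnegative on $[0,1]$. Hence
$$2\min(s,1-s)\,w_t(\tfrac12)\le w_t(s)\le2w_t(\tfrac12).$$
By Puiseux expansion, $w_t(\frac12)\sim ct^\alpha$ with $c,\alpha>0$. So for any $\eta'>0$ the rectangle $[\eta',1-\eta']\times[0,2w_t(\frac12)]$ lies in $\{g\le Ct\}$, for large $C$ and small $t$.

Let $Q$ be the convex hull of $E_0$ and these rectangles, with $\eta'$ small compared with $\eta$. The sets $\{g\le t\}$ shrink to $D$. So for small $t$, a point of $\{g\le t\}\setminus D$ at distance at least $\eta$ from $E$ projects onto the middle part of an edge, and it lies in the corresponding rectangle. ∎

In particular, $V_n(p)/\sqrt n$ converges whenever $u\equiv0$. For the games to which Sandomirskiy's lower bound [21] applies, the limit is positive at every interior prior.

## 4. Conclusion

We proved that the normalized error term converges for all games with at most three states and for all games with piecewise affine $\operatorname{cav}u$. The local part of the proof, Theorem 2.4, applies to every finite game. Assumption 3.1 is used only to rescale beliefs near the boundary of the set to which they are confined. It can fail when that boundary contains a curved family of segments, which first becomes possible with four states. Removing it, and describing the limit, are the natural remaining problems.

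## Appendix A. Proofs for Section 2

### A.1. Preliminary estimates

If $c_F$ and $c_G$ control $F$ and $G$, then $c_F\circ G+(\operatorname{Lip}F+\operatorname{Lip}c_F)c_G$ controls $F\circ G$. Hence
$$\|F\circ G\|_{\rm DC}\le\|F\|_{\rm DC}\|G\|_{\rm DC},\qquad1+\|F\circ G-\mathrm{id}\|_{\rm DC}\le(1+\|F-\mathrm{id}\|_{\rm DC})(1+\|G-\mathrm{id}\|_{\rm DC}).\tag{A.1}$$
Bounds on $\|\cdot\|_{\rm DC}$ pass to averages and, by the Arzelà–Ascoli theorem, to locally uniform limits. Lipschitz semialgebraic functions extend to the whole space, semialgebraically, by McShane's formula.

**Lemma A.1.** *A 1-Lipschitz semialgebraic $f:\mathbb R^d\to\mathbb R$ has $\|f\|_{\rm DC}\le C$. If a continuous time-dependent vector field is, at each time, $\eta$-Lipschitz and semialgebraic of bounded complexity, then its time-one map $\Theta$ satisfies $\|\Theta-\mathrm{id}\|_{\rm DC}\le e^{C\eta}-1$.*

*Proof.* The second statement follows from the first by Euler's scheme and (A.1). For the first we use induction on $d$. By dilation and passage to the limit, it suffices to work on the unit ball.

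Up to a nowhere dense set, split the ball into boundedly many open pieces on which $f$ is $C^2$ and either $D^2f=0$ or $D^2f/|D^2f|$ is close to a fixed matrix. On a piece of the second kind, choose a basis whose vectors are all close to a dominant eigenvector of that matrix. In these coordinates, after possibly replacing $f$ by $-f$, every pure second derivative is at least $|D^2f|/C>0$.

Apply (F1) in these coordinates, and consider a cell $\{x\in U,\ a(x)<y<b(x)\}$. Let $\xi_t(x)\in[a(x),b(x)]$ be the point where the increasing function $\partial_yf(x,\cdot)$ crosses the level $t$, or the appropriate endpoint if there is no crossing. The function $\xi_t$ is continuous. By the implicit function theorem it has gradient at most $C$ where $a<\xi_t<b$. So it is $C$-Lipschitz on $U$. If $|\partial_yf|\le C_0$, then on the cell
$$f(x,y)=f(x,a(x))-C_0(y-a(x))+\int_{-C_0}^{C_0}(y-\xi_t(x))_+\,dt.$$
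Extend $a$, $\xi_t$ and $f(\cdot,a(\cdot))$ to $\mathbb R^{d-1}$. The induction hypothesis and (A.1) bound the DC norm of the right side. On pieces of the first kind, $f$ is locally affine. Now apply (F3). ∎

**Lemma A.2.** *For a semialgebraic function $\varphi$ on an open subset of $\mathbb R^k$, there is a closed, nowhere dense semialgebraic set $Y$ of bounded complexity such that*
$$|D^j\varphi(s)|\le C|\varphi(s)|\operatorname{dist}(s,Y)^{-j},\qquad j\le3,\ s\notin Y.$$

*Proof.* Choose a nonzero polynomial relation $\sum_jP_j(s)\varphi^j=0$. Put in $Y$ the boundary of the domain, the non-smooth points of $\varphi$, and the boundary of its zero set. For each nonzero $P_j$ and each $i$, add the points where $s_i$ is the real part of a complex root of $P_j$, viewed as a polynomial in $s_i$. Then take the closure.

Off $Y$ we have $|\nabla P_j|\le C|P_j|/\operatorname{dist}(s,Y)$. So each $P_j$ varies by a bounded factor on the ball of radius $\operatorname{dist}(s,Y)/2$ about $s$. A nonzero root of the relation is within a bounded factor of one of the numbers $|P_j/P_l|^{1/(l-j)}$. By continuity, $\varphi$ has constant sign and varies by a bounded factor on that ball.

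Enlarge $Y$ so that the same holds for the derivatives of $\varphi$ up to order three. The mean value theorem gives the bound. ∎

### A.2. Proof of Proposition 2.1

We construct closed sets $Y_d\supset\dots\supset Y_0$ with $\dim Y_k\le k$. Let $Y_d$ be the ball, and let $Y_{d-1}$ be the union of $\Sigma$ and the boundary sphere. The conclusion is trivial on $Y_d\setminus Y_{d-1}$. Suppose that $Y=Y_k$ is given, with $1\le k<d$.

*Vector fields.* Take a larger closed ball $\widehat B$ and apply (F2) to
$$(\widehat B\times\{0\})\cup(\Sigma\times[0,1]e_1)\cup(Y\times[0,1]e_2)\subset\mathbb R^{d+2}.$$
Start from the field $\operatorname{dist}(\cdot,X^{j-1})e_i$. Project it on $X^j$, extend it, project it on $X^{j+1}$, and continue. This gives $C$-Lipschitz semialgebraic fields that are tangent to all strata and span the $j$-dimensional ones.

The flow of a Lipschitz field tangent to the strata preserves each stratum. The $d$-dimensional strata avoid $(\Sigma\cup Y\cup\partial\widehat B)\times\{0\}$. So such a flow preserves $\widehat B\times\{0\}$, which is the closure of a union of those strata. It therefore preserves the two relatively clopen parts $\Sigma\times(0,1]e_1$ and $Y\times(0,1]e_2$ of the complement, and hence it preserves $\Sigma$ and $Y$. Thus $Y$ is a union of strata and lies in $X^k$.

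*Sheets.* Remove from $Y$ a closed set of dimension less than $k$ that contains its intersection with the projection of $X^{k-1}$. We can arrange that the rest is a disjoint union of boundedly many *sheets*. Each sheet is a graph $z=\psi(s)$ over an open subset of a coordinate plane, with $|D\psi|\le C$ and with its frontier in the removed set.

Apply Lemma A.2 to $D\psi$ and remove the corresponding bad set as well. Let $\delta(s)$ be the distance from $(s,\psi(s))$ to the union of all that has been removed and the projection of $X^{k-1}$. Then $|D^j\psi|\le C\delta^{1-j}$.

Combine the fields for $j=k$, using the pseudo-inverse of the matrix of their $s$-components, so that the new $s$-components are $e_1,\dots,e_k$. In the coordinates $(s,y)$, on $|y|<\delta(s)/C$, this gives fields $\partial_{s_i}+\zeta_i\cdot\partial_y$. Here $\zeta=(\zeta_i)$ is locally $C/\delta$-Lipschitz and vanishes for $y=0$.

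*The bound on $\partial_s\zeta$.* Let $m(s)$ be the supremum of $|\partial_s\zeta(s,y)|/|y|$ over the points with $y\ne0$ near which $\zeta$ is $C^1$. Let $y(s)$ be any semialgebraic selection of such points. Apply Lemma A.2 to the components of $y(s)$ and of $\zeta(s,y(s))$, with exceptional set $Y^*$. The chain rule gives
$$|\partial_s\zeta(s,y(s))|\le\frac{C|y(s)|}{\delta(s)\operatorname{dist}(s,Y^*)}.$$
If $m=\infty$ on a ball, there are selections of bounded complexity with arbitrarily large ratio. Their sets $Y^*$ each miss a sub-ball of fixed radius, which contradicts the last bound. So $m$ is finite off a nowhere dense set. Choose a selection attaining $m/2$. Remove the parts of the sheet above its set $Y^*$ and above the closure of $\{m=\infty\}$.

Let $Y_{k-1}$ consist of everything removed from $Y$, together with the part of the projection of $X^{k-1}$ that lies in the ball. Put this projected part in all higher $Y_j$ as well, as a lower-dimensional addition. Finally, let $T_0=Y_0$, enlarged by a point if it is empty, and add the sheets one at a time in order of increasing dimension. A translation and the shear $z\mapsto z-D\psi(0)s$ normalize $\psi$. ∎

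The additions in the last paragraph can also be avoided. The fields have size $\operatorname{dist}(\cdot,X^{k-1})$ on $Y$, so it is enough to apply Lemma A.2 to that function on each sheet and to remove the resulting bad set. We adopt this version, in which every $Y_{k-1}$ is a subset of $Y_k$. To check it, note that off the bad set this function varies by a bounded factor on balls of radius comparable to the distance to that set. The normalized fields are then needed only on the scale of the smaller of these two lengths. If the first length is much smaller, we treat the nearby part of $X^{k-1}$ as a bad set in the sheet by adding its coordinate projection to the base. This projection has dimension less than $k$, and a point of the sheet is at least as far from $X^{k-1}$ as its base point is from the projection. Thus in all cases one may take $\delta(s)$ to be the distance in the base to a nowhere dense set containing that projection, and remove only the part of the sheet above this set.

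### A.3. Proof of Theorem 2.4

Admissibility is stable under maxima, because the Jensen gap of a maximum at a point is at least that of any function active there. Adding a convex $\delta'$-Lipschitz function turns $\delta$-admissibility into $(\delta+\delta')$-admissibility.

**Lemma A.3 (Gluing).** *Let $T$ be a closed semialgebraic set, let $h$ be convex on $\Omega$ with coarse Lipschitz constant, and let $\delta$ be coarse. Suppose that the following hold for every coarse $\eta$.*

*(a) For every compact $U_0\subset U$ at coarse distance from $T$, some convex function within $\eta$ of $h$ on $\Omega$ is $\delta$-admissible on $U_0$.*

*(b) Every $x_0\in T$ in a fixed coarse neighborhood of $U$ has a compact neighborhood $\mathcal R\subset\Omega$, a coarse $r\le\eta$, and a locally convex function $P$ that is $\delta$-admissible on $\mathcal R$. They satisfy $|P-h|\le\eta r^2$ on $\mathcal R$ and $|x-x_0|^2+\operatorname{dist}(x,T)\ge r^2$ on $\partial\mathcal R$.*

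*Then, for every coarse $\eta$, some convex function within $\eta$ of $h$ on $\Omega$ is $2\delta$-admissible on $U$.*

*Proof.* By Lemma A.1, $\operatorname{dist}(\cdot,T)$ has a Lipschitz control $c$. Put
$$\beta=a\bigl(|x|^2+c+\operatorname{dist}(\cdot,T)\bigr),$$
with $a$ coarse and so small that $\beta$ and its Lipschitz constant are small compared with $\eta$ and $\delta$. Let $\ell$ be a tangent plane to $a(|x|^2+c)$ at $x_0\in T$. Then $\beta-\ell$ vanishes at $x_0$ and is at least $a(|x-x_0|^2+\operatorname{dist}(x,T))$.

Use (b) with accuracy $a/8$, and put $\tilde P=P+\ell+ar^2/2$. Then $\tilde P-h-\beta\ge ar^2/4$ on a coarse neighborhood of $x_0$. Also $\tilde P-h-\beta\le-ar^2/4$ on a coarse neighborhood of $\partial\mathcal R$ in $\mathcal R$.

Choose a hyperfinite family of such pieces, with radii bounded below by a coarse number, whose first neighborhoods cover the points of $U$ within some coarse distance of $T$. Apply (a) on the rest of $U$, with accuracy smaller than every $ar^2/8$, to get $f_0$. The maximum of $f_0+\beta$ and the pieces $\tilde P$, each taken on its own set $\mathcal R$, is convex. At each point of $U$, every active function is $2\delta$-admissible. ∎

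We prove the theorem by induction on $d$, the case $d=0$ being trivial. Take $T_0\subset\dots\subset T_m$ from Proposition 2.1. These sets are $\mathbb F$-semialgebraic.

**Claim.** *For $l=m+1,m,\dots,1$, the theorem holds when $U$ is at coarse distance from $T_{l-1}$.*

For $l=m+1$ the set $U$ is empty. Assume the Claim for $l+1$. It gives hypothesis (a) of Lemma A.3 with $h=f'$ and $T=T_l$, so it remains to verify (b).

Moving $x_0$ negligibly, we may assume $x_0\in T_l\cap\mathbb F^d$. We use the coordinates of Proposition 2.1 for points, steps and gradients. Let $r$ be a small coarse number. In Steps 1–5, $O(\cdot)$ hides coarse factors independent of $r$, while $O_r(\cdot)$ may depend on $r$. Boxes are shrunk by fixed factors when necessary.

*Step 1: straightening.* Let $q$ be the quadratic Taylor polynomial of $\psi$, and write $[s,y]=(s,q(s)+y)$. Solve
$$\dot Y(\tau)=\sum_is_i\zeta_i(\tau s,Y(\tau)),\qquad Y(0)=y,$$
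and put $\Psi[s,y]=(s,\psi(s)+Y(1))$. We work on a convex box $|s|<4r$, $|z|<O(r^2)$ that contains the points $[s,y]$ with $|s|\le3r$ and $|y|\le3r^2$. Then $\Psi[s,0]\in T_l$. The point $\Psi[s,y]$ lies in $\Sigma$ exactly when $(0,y)$ does, and otherwise the two have the same color.

In the variables $(s/r,y/r^2)$, the fields $\zeta_i$ have size and Lipschitz constant $O(r)$. This uses all three bounds in Proposition 2.1(2). In the same variables, $\psi-q$ has $C^2$ norm $O(r)$. Lemma A.1 and (A.1) show that, in the variables $(s/r,z/r^2)$, the maps $\Psi^{\pm1}-\mathrm{id}$ have supremum and DC norm $O(r)$.

Construct $\Psi'$ in the same way from the primed data, using the same $q$. We include in $\Psi'$ the affine change between the two coordinate systems. By (2.1) and Gronwall's inequality, $\Psi'-\Psi$ is negligible.

Apart from that affine change, these maps move only $z$. So there is a convex function $\mathcal C$, of size $O(r^3)$ and Lipschitz constant $O(r)$, such that for $\Theta\in\{\Psi^{\pm1},\Psi'^{\pm1}\}$,
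$$J_{f\circ\Theta+\mathcal C}(X)\ge J_f(\Theta X).\tag{A.2}$$
This holds for all convex $f$ with Lipschitz constant below a prescribed coarse bound. Moreover,
$$|\Theta-\mathrm{id}|=O(r^3),\qquad\operatorname{Lip}(\Theta-\mathrm{id})=O(r).$$

*Step 2: averaging.* The shear $S_t[s,y]=[s+t,y]$ is an affine map of $(s,z)$. Let $\omega$ be a smooth probability density on $|t|\le r^3$, and put
$$h_0=\int(f'\circ\Psi'+\mathcal C)\circ S_t\ \omega(t)\,dt,\qquad h=h_0\circ\Psi'^{-1}+\mathcal C.$$
Both functions are convex, and $|h-f'|=O(r^3)$. Every map used preserves colors, and changes gradients and steps by a relative amount $O(r)$. By (A.2), $h$ satisfies Assumption 2.2 on the box with $G_i$ and $\varrho_i$ replaced by
$$G_i+O(r)\mathbb B\qquad\text{and}\qquad(\varrho_i-O(r))_+.$$
So does $h_0$, when $[s,y]$ is given the primed color of the slice point $(0,y)$.

*Step 3: constraints on a slice.* The function $\Gamma(s,y)=h_0[s,y]$ is convex in $y$ and smooth in $s$. Its $s$-derivatives up to order three are $O_r(1)$-Lipschitz. Fix $|s_1|\le2r$ and a coarse $\rho$ that is small in terms of $r$. Put
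$$b=\partial_s\Gamma(s_1,0),\qquad\mathcal H=\partial_s^2\Gamma(s_1,0),\qquad Q_\pi(v)=\tfrac12\mathcal H[v,v]-\pi\cdot q(v).$$

Let $|y|<3\rho^2$ have primed color $i$, and suppose that $\pi=\nabla_y\Gamma(s_1,y)$ exists. For centered $v$, the random point $[s_1+\lambda'v,y]$ has mean $[s_1,\,y+\lambda'^2\mathbb Eq(v)]$. By Taylor's formula in $s$ and convexity in $y$, its Jensen gap for $h_0$ is at most
$$\lambda'^2\Bigl(\mathbb EQ_\pi(v)+O_r(\rho^2)\|v\|^2+O_r(\lambda')\,\mathbb E|v|^3\Bigr).$$
The corresponding step differs from $(v,0)$ by $O(r)|v|$. Step 2 therefore shows that $\pi$ belongs to the closed convex set $\tilde G_i$ defined by $|\pi|\le O(1)$ and
$$(b,\pi)\in G_i+O(r)\mathbb B,\qquad Q_\pi\ge-\rho|\cdot|^2,\qquad\mathbb EQ_\pi(v)\ge\varrho_i(v,0)-O(r).\tag{A.3}$$
The last inequality is required for all centered $v$ with $|v|\le2\lambda^{-1/2}$ and $\|v\|\le\Lambda$.

Apply the theorem in dimension $d-k<d$ to $\Gamma(s_1,\cdot)$, with the slice coloring, the sets $\tilde G_i$, and zero functionals. We obtain a convex $\varphi$ within $\rho^3$ of $\Gamma(s_1,\cdot)$ that is $\rho^3$-admissible for $|y|\le2\rho^2$.

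*Step 4: pieces on small boxes.* For $|s-s_1|\le2\rho$ and $|y|\le2\rho^2$, define
$$P[s,y]=\varphi(y)+b\cdot(s-s_1)+\tfrac12\mathcal H[s-s_1,s-s_1]+\sqrt\rho\,|s-s_1|^2+|y|^2/\rho.$$
Then $|P-h_0|=O_r(\rho^{5/2})$. An increment $(v,v_z)$ of the point changes $y$ by
$$e=v_z-Dq(s)v-q(v).$$
A subgradient of $\varphi$ at $y$ is within $\rho^3$ of a convex combination $\pi$ of points of the sets $\tilde G_i$, $i\in I(y)$. Since $|2y/\rho|\le4\rho$, the increment of $P$ is at least a linear function of $(v,v_z)$ plus
$$Q_\pi(v)+\rho|v|^2+|e|^2/\rho\ \ge\ 0.$$
So $P$ is locally convex, and by (A.3) it satisfies (2.2) with error $O(r)$.

Now take a centered step $\lambda w$, where $w=(w_s,w_z)$, $|w|\le2\lambda^{-1/2}$ and $\|w\|\le\Lambda$. Put $a=\|e\|/\lambda$, so that $\|w_z\|\le a+O(r)$. By (A.3), the Jensen gap of $P$ divided by $\lambda^2$ is at least
$$\min_i\varrho_i(w_s,0)-O(r)+a^2/\rho\ \ge\ \min_i\varrho_i(w)-O(r)-\Lambda a+a^2/\rho\ \ge\ \min_i\varrho_i(w)-O(r).$$
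If $\|w\|>\Lambda$, there is nothing to prove.

The map $\Psi^{-1}$ changes such a step by $O(r)|w|$ and displaces its mean by $O(r)\lambda$. Hence, by (A.2), the function $P\circ\Psi^{-1}+\mathcal C$ is $O(r)$-admissible for the original coloring. It is within $O_r(\rho^{5/2})$ of $h$.

*Step 5: gluing twice.* On the boundary of the image under $\Psi$ of $\{|s-s_1|\le\rho,\ |y|\le\rho^2\}$, we have
$$|x-\Psi[s_1,0]|^2+\operatorname{dist}(x,T_l)\ge\rho^2/C.$$
Since $\rho$ can be arbitrarily small, Step 4 gives hypothesis (b) of Lemma A.3 for $h$. The Claim for $l+1$, applied to $h$ by Step 2, gives (a).

Lemma A.3 yields a convex function within $r^3$ of $h$ that is $O(r)$-admissible on the image of $\{|s|\le r,\ |y|\le r^2\}$. This function is within $O(r^3)$ of $f'$. Since $r$ can be arbitrarily small, we have verified (b) for $f'$. A second application of Lemma A.3 proves the Claim.

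*Step 6: blow-ups at the finite set.* Enlarge $U$ by a small coarse amount. Let $Z$ be the set of points of $T_0$ at negligible distance from $U$. Extend $f'$ to a convex $\Lambda$-Lipschitz function on the whole space. For $z\in Z$ and real $\gamma\in[0,3]$, put
$$P_{z,\gamma}(x)=\kappa^{-\gamma}\bigl[f'(\sigma z+\kappa^\gamma(x-z))-f'(\sigma z)\bigr].$$
By convexity, $P_{z,\gamma}$ is nonincreasing in $\gamma$.

For $\gamma>0$, dilate the unprimed picture about $z$ by $\lambda^{-\gamma}$ and the primed picture about $\sigma z$ by $\lambda'^{-\gamma}$. The dilated pictures correspond under $\sigma$, and Proposition 2.1 is invariant under dilation. So the Claim for $l=1$ applies, with zero functionals. We use it with accuracy $1/R$, on the points of a ball of radius $R$ that are at distance at least $1/R$ from the dilate of $T_0$. For $\gamma=0$ we apply it to the original problem.

By overspill there is a real $\eta=\eta(\gamma)>0$ with the following properties.

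- If $\gamma>0$, there is a convex $f_{z,\gamma}$ on the ball of radius $\lambda^{\gamma-\eta}$ about $z$, within $\lambda^{\gamma+\eta}$ of $P_{z,\gamma}$. It satisfies (2.2) with error $\lambda^\eta$ at distance at least $\lambda^{\gamma+\eta}$ from $Z$.
- If $\gamma=0$, there is a convex $f_0$ on $\Omega$ within $\lambda^\eta$ of $f'$. It is $\lambda^\eta$-admissible at the points of $U$ at distance at least $\lambda^\eta$ from $Z$.

By (2.1), after decreasing $\eta$, we also have for all $z,\tilde z\in Z$
$$|z-\tilde z|\le\lambda^{\gamma-\eta}\ \Longrightarrow\ |\sigma z-\sigma\tilde z-\kappa^\gamma(z-\tilde z)|\le\kappa^\gamma\lambda^{\gamma+\eta},\tag{A.4}$$
and $|\sigma z-z|\le\lambda^{\eta(0)}$.

Cousin's lemma gives real numbers $0=\alpha_0<\dots<\alpha_J=3$ and tags $\gamma_j\in[\alpha_{j-1},\alpha_j]$, with $\gamma_1=0$. Each interval lies within $\eta(\gamma_j)/2$ of its tag. Put $s_j=\lambda^{\alpha_j}$.

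*Step 7: gluing the blow-ups.* Start with $h=f'$, which we call the piece of level 1. For $j=1,\dots,J-1$, and for each $z\in Z$ in turn, replace $h$ by
$$\max\bigl\{h+\delta_\nu|x-z|,\ \ h(z)+P_{z,\gamma_{j+1}}+4\Lambda s_j\bigr\}.$$
The new piece has level $j+1$. Here $\nu$ counts the operations, $\delta_\nu=3^\nu\delta_0$, and $\delta_0$ is a sufficiently small coarse number. The number of operations is standard.

On $|x-z|\le s_j$, the second entry exceeds the first by at least $s_j$. We show by induction that it is smaller by at least $s_j$ when $|x-z|\ge14\Lambda s_j/\delta_0$. The piece that attains $h(z)$ has level $j$ or $j+1$. By the induction hypothesis, its center satisfies the premise of (A.4); for level 1 we use the bound on $\sigma z-z$ instead. By (A.4) and monotonicity in $\gamma$,
$$P_{z,\gamma_{j+1}}(x)\le h(x)-h(z)+2\Lambda s_j+\tfrac12\delta_\nu|x-z|,$$
where the last term accounts for the earlier cones. This proves the assertion. Later operations add the same cone to all existing pieces, so they preserve these margins.

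Now replace $f'$ by $f_0$, and replace each $P_{z,\gamma_{j+1}}$ by $f_{z,\gamma_{j+1}}$, used only on $|x-z|\le14\Lambda s_j/\delta_0$. The error in a piece of level $j$ is negligible compared with $s_j$, so the margins survive. The resulting maximum is convex and close to $f'$. A piece of level $j<J$ is active only at distance at least $s_j$ from $Z$. Hence (2.2) holds on $U$, with error $O(\delta_0)$, except within distance $\lambda^3$ of $Z$. Inequality (2.3) holds at coarse distance from $Z$, where only the first piece is active.

Near $Z$, add $\delta_0\sum_{z\in Z}(|x-z|^2+\rho^2)^{1/2}$, with $\rho$ a small coarse number. Its Hessian is at least $\delta_0/(C\rho)$ within distance $2\rho$ of $Z$. Assumption 2.2 with $w=0$ gives $\varrho_i(0)=0$ for every color that occurs, so $\varrho_i(w)\le\Lambda\|w\|$. Therefore (2.3) holds within distance $\rho$ of $Z$ when $\rho$ is small enough.

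Finally, convolve with the uniform distribution on a ball of radius $\lambda^2$. The exceptional balls of radius $\lambda^3$ receive negligible weight. The result is $\delta$-admissible on the original set $U$ and within $\delta$ of $f'$. ∎

## Appendix B. Proofs for Section 3

We prove Theorem 3.2. Subtracting the $k$th coefficient of $\ell$ from $A^k$, we may assume $\ell=0$. Then $u\le-g\le0$ and $g(p)=0$, and (1.1) reads
$$-mg(q)\le V_m(q)\le-mg(q)+C\sqrt m\,|q|_1.$$
Fix infinite integers $n\le n'$, and put $\lambda=n^{-1/2}$ and $\lambda'=n'^{-1/2}$. It suffices to prove
$$\lambda V_n(p)\le\lambda'V_{n'}(p)+o(1).\tag{B.1}$$
Indeed, one can choose $n$ to realize the upper limit and then $n'\ge n$ to realize the lower limit.

### B.1. Reduction to a polytope

Let $(p_j)$ be a martingale that is optimal in (3.1) for $V_n(p)$. Fix real $\theta_1,\eta_1>0$ and $R$, and let $n_1=\lfloor(1-\theta_1)n\rfloor$. The reward at stage $j$ is at most $-g(p_{j-1})$ plus $C$ times the conditional mean of $|p_j-p_{j-1}|$. The total reward is nonnegative, and $\mathbb Eg(p_j)$ is nondecreasing. Hence
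$$\mathbb Eg(p_{n_1})\le C\lambda/\theta_1.\tag{B.2}$$

Let $T=\{g\le R\lambda,\ \operatorname{dist}(\cdot,E)\ge\eta_1\}$. By Assumption 3.1 and the Tarski–Seidenberg theorem, $T\cup\{p\}$ lies in a polytope $Q\subset\{g\le C_Q\lambda\}$. It has a standard number $N$ of vertices, all in $\mathbb F^K$, and $C_Q$ is real. Let $M$ be the matrix whose columns are these vertices.

Realize each step of the martingale by successive random walks on finitely subdivided segments, with increments at most $\lambda^2$. Stop on first coming within $\lambda^2$ of $\Delta\setminus T$. The stopped martingale $(\tilde p_j)$ stays in $Q$. Let $\tau\le n$ be the stage in which it stops, with $\tau=n$ if it never does.

Write $H_j$ for $H$ computed under the conditional law given the past before stage $j$. Interrupting stage $\tau$ changes the expected total reward by at most $C$. After stage $\tau$, we use the bound on the stage reward above, together with the Jensen and Cauchy–Schwarz inequalities. This gives
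$$\lambda V_n(p)\le\lambda\,\mathbb E\Bigl[\sum_{j\le\tau}H_j(\tilde p_j)-(n-\tau)g(\tilde p_\tau)\Bigr]+C\sqrt{\theta_1}+C\|p_{n_1}-\tilde p_{n_1}\|+o(1).$$

At a stop, either $g\ge R\lambda/2$ or the point is within $2\eta_1$ of $E$. By (B.2), a stop of the first kind occurs by stage $n_1$ with probability at most $C/(\theta_1R)$.

For stops of the second kind we use compactness. For each real $\epsilon_1>0$ there are $\eta_1$ and $C_1$ such that every law on $\Delta$ with mean within $2\eta_1$ of $E$ has variance at most $\epsilon_1+C_1\mathbb Eg$. Otherwise a limit law, supported on $D$, would have an extreme point as its mean and positive variance. With (B.2), this bounds the contribution of such stops to $\|p_{n_1}-\tilde p_{n_1}\|^2$ by $\epsilon_1+o(1)$.

Write $\tilde p_n$ in barycentric coordinates and take conditional expectations. This gives a martingale $x_j$ in the unit simplex of ${}^*\mathbb R^N$ with $Mx_j=\tilde p_j$. Replacing $x_j$ by $(1-N\lambda^3)x_j+\lambda^3\mathbf 1$ changes the normalized payoff by $o(1)$. The new martingale lies in
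$$\mathcal X=\Bigl\{x:\ x_i\ge\lambda^3,\ \sum_ix_i=1\Bigr\}.$$

For $x\in\mathcal X$ and $t\in\{0,\lambda^2,\dots,1\}$, put $S(x,t)=-t\,g(Mx)/\lambda$. Define $W(x,0)=0$ and
$$W(x,t)=\max\Bigl\{S(x,t),\ \sup_{X\in\mathcal X,\ \mathbb EX=x}\bigl[\lambda H(MX)+\mathbb EW(X,t-\lambda^2)\bigr]\Bigr\}.\tag{B.3}$$
The values of $W$ are finite. We have shown that, for any real $\epsilon_0>0$, suitable choices of $\theta_1$, $\eta_1$ and $R$ give
$$\lambda V_n(p)\le W(x_0,1)+\epsilon_0,\qquad Mx_0=(1-N\lambda^3)p+\lambda^3M\mathbf 1.\tag{B.4}$$
From now on $Q$ is fixed.

### B.2. The comparison function

Let $M'=\sigma M$, so that $g(M'x)\le C_Q\lambda'|x|_1$ for $x\ge0$. For a real $\theta>0$ and a standard smooth probability density $\omega$ supported in $(0,\theta)$, put
$$\overline W(x,t)=\int\lambda'V_{\lfloor(t+s)n'\rfloor}(M'x)\,\omega(s)\,ds,\qquad x\ge0.$$
This function is concave and homogeneous in $x$, and it is bounded by a real multiple of $|x|_1$. Hence
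$$\overline W(x+y,t)\ge\overline W(x,t)-o(1)\quad\text{if }y\ge0\text{ is infinitesimal.}\tag{B.5}$$
Its first two time derivatives are also bounded by real multiples of $|x|_1$. If the coordinates of $x$ are multiplied by factors in $[1-h,1+h]$, then $\overline W$ and $\partial_t\overline W$ change by at most a real multiple of $h|x|_1$. This follows from concavity, homogeneity and boundedness of each function $\lambda'V_m(M'\cdot)$. Finally, (1.1) and (3.1) give
$$\overline W(x,t)\ge-(t+\theta)\frac{g(M'x)}{\lambda'},\qquad\overline W(\mathbb EX,t+\lambda'^2)\ge\lambda'H(M'X)+\mathbb E\overline W(X,t).\tag{B.6}$$

For $x\in\mathcal X$ let $\gamma(x)=(v(x_i))_i\in[0,3]^N$, and put $A_\gamma=\operatorname{diag}(\kappa^{\gamma_i})$.

**Proposition B.1.** *For every real $\eta>0$,*
$$W(x_0,1)\le\overline W(A_{\gamma(x_0)}x_0,1)+C_Q\theta+(3N+3)\eta.$$

We first deduce (B.1) from this. Choose $\tilde x\in\mathbb F^N$ with $\tilde x\le x_0$ and $\tilde x_i\in x_{0,i}(1+\mathfrak m)$. For some real $\alpha>0$, the system
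$$y\ge0,\qquad|y|\le\lambda^\alpha,\qquad M(\tilde x+y)=Mx_0$$
is solved by $x_0-\tilde x$. Its coefficients lie in $\mathbb F$, so it has a solution $y\in\mathbb F^N$. Then $M'\sigma(\tilde x+y)=p+O(\lambda'^3)$. By (2.1), (B.5) and subadditivity in the horizon,
$$\overline W(A_{\gamma(x_0)}x_0,1)\le\overline W(\sigma\tilde x+\sigma y,1)+o(1)\le\lambda'V_{n'}(p)+C\sqrt\theta+o(1).$$
Combine this with (B.4) and Proposition B.1. Letting $\eta$ and $\theta$ tend to zero, and then $\epsilon_0$, gives (B.1).

### B.3. Proof of Proposition B.1

Suppose that the inequality fails. Put $\epsilon=\eta/20$ and
$$\Phi_\gamma(x,t)=W(x,t)-\overline W(A_\gamma x,t)+\epsilon|Mx|^2-\eta t,$$
$$\phi(\gamma)=\eta|\gamma|_1+\sup\{\operatorname{st}\Phi_\gamma(x,t):\ \gamma(x)=\gamma\}.$$

*Step 1: a maximal order of magnitude.* We order vectors coordinatewise. Starting from $\gamma^1=\gamma(x_0)$, choose $\gamma^{j+1}\ge\gamma^j$ such that
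$$\phi(\gamma^{j+1})\ge\max\Bigl\{\phi(\gamma^j),\ \sup_{\gamma\ge\gamma^j}\phi(\gamma)-1/j\Bigr\}.$$
Let $\gamma^*=\lim\gamma^j$. For large $j$, every coordinate that is positive in $\gamma^*$ is positive in $\gamma^j$. So if $\gamma(x)=\gamma^j$, the vector $A_{\gamma^j}x-A_{\gamma^*}x$ is nonnegative and infinitesimal. By (B.5),
$$\Phi_{\gamma^*}(x,t)\ge\Phi_{\gamma^j}(x,t)-o(1).$$
Countable saturation gives $(x^*,t^*)$ with $\gamma(x^*)=\gamma^*$ and
$$\eta|\gamma^*|_1+\operatorname{st}\Phi_{\gamma^*}(x^*,t^*)\ge\lim\phi(\gamma^j).$$
Therefore $(x^*,t^*)$ attains $\phi(\gamma^*)$. Moreover $\phi(\gamma^*)\ge\phi(\gamma^1)$, and $\phi(\gamma)\le\phi(\gamma^*)$ for all $\gamma\ge\gamma^*$.

*Step 2: an internal maximum.* Let $\beta(x)=\frac{\eta}{2L}\sum_i\log(1/x_i)$. This function is convex, and $\operatorname{st}\beta(x)=\frac\eta2|\gamma(x)|_1$. Choose $(\hat x,\hat t)$ that maximizes, up to a negligible error,
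$$\Phi_{\gamma^*}(x,t)+\beta(x)-\sum_i\frac{x_i}{Lx_i^*}.$$
The last sum is infinitesimal at $x^*$, and it is infinite unless $\gamma(x)\ge\gamma^*$. If $\gamma(x)=\gamma\ge\gamma^*$, then (B.5) bounds the standard part of the whole expression by
$$\phi(\gamma)-\tfrac\eta2|\gamma|_1\le\phi(\gamma^*)-\tfrac\eta2|\gamma|_1.$$
Comparison with $(x^*,t^*)$ shows that $\gamma(\hat x)=\gamma^*$ and $\operatorname{st}\Phi_{\gamma^*}(\hat x,\hat t)=\phi(\gamma^*)-\eta|\gamma^*|_1$.

Choose $\bar x\in\mathbb F^N$ with $\bar x_i\in\hat x_i(1+\mathfrak m)$, and let $A=\operatorname{diag}(\sigma\bar x_i/\bar x_i)$. By (2.1), replacing $A_{\gamma^*}$ by $A$ changes $\overline W$ negligibly. Let $b\ge0$ be $\beta$ minus its tangent plane at $\hat x$. For some affine $\ell_1$, we have on the whole state space
$$W(x,t)\le\overline W(Ax,t)-\epsilon|Mx|^2-b(x)+\eta t+\ell_1(x)\tag{B.7}$$
up to a negligible error, with equality up to a negligible error at $(\hat x,\hat t)$. Since the proposition fails and $|\gamma^*|_1\le3N$, we also have
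$$W(\hat x,\hat t)\ge\overline W(A\hat x,\hat t)+C_Q\theta+\eta.\tag{B.8}$$

*Step 3: transfer.* Use the coordinates $y_i=x_i/\bar x_i$. Put
$$B=M\operatorname{diag}(\bar x),\qquad B'=\sigma B,\qquad F(y)=-\overline W(Ax,\hat t),\qquad\Omega=\{|y-\mathbf 1|<1/L\}.$$
Let $c_0=\operatorname{st}\partial_t\overline W(A\hat x,\hat t)$ and $c=c_0+\epsilon$. By (B.6), for $Y$ with values in $\Omega$,
$$J_F(Y)\ge\bigl(\lambda'H(B'Y)-\lambda'^2c\bigr)_+.\tag{B.9}$$

For $|y-\mathbf 1|\le\frac12$ and a random vector $\xi$ in ${}^*\mathbb R^K$, put
$$r(y,\xi)=\bigl(H(By+\lambda\xi)/\lambda-c\bigr)_+.$$
This is $C$-Lipschitz in $\xi$ for the $L^1$ norm and $C/\lambda$-Lipschitz in $y$. Since $u\le0$, it is at most $C\,\mathbb E|\xi|+|c|$. So there is a real $R_1$ such that $r(y,\xi)\le\epsilon\|\xi\|^2$ whenever $\|\xi\|\ge R_1$.

The laws with $\|\xi\|\le R_1+1$ form a compact set for the 1-Wasserstein distance. Take a standard finite $(\epsilon/C)$-net $\xi_1,\xi_2,\dots$ of finitely supported laws, and color $y$ by the list of integers $\lfloor r(y,\xi_l)/\epsilon\rfloor$. This coloring is $\mathbb F$-semialgebraic and has finitely many colors. Its primed version is defined in the same way from $B'$ and $\lambda'$. At two points of the same color, primed or not, the rewards differ by at most $3\epsilon$ for $\|\xi\|\le R_1+1$.

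Choose an unprimed point $y_i$ of each color. Let $G_i$ be the whole space, and put
$$\varrho_i(w)=\bigl(r(y_i,Bw)-4\epsilon-\epsilon\|Bw\|^2-L^{-2}\|w\|^2\bigr)_+.$$
This functional vanishes unless $\|Bw\|\le R_1$ and $\|w\|$ is at most a real multiple of $L$. It therefore has the properties required in Section 2.3. Since $B'-B$ is negligible, (B.9) gives Assumption 2.2 for $F$.

Apply Theorem 2.4 with $U=\{|y-\mathbf 1|\le1/(2L)\}$. For every infinitesimal coarse $\delta$, it gives a convex $f$ with $|f-F|\le\delta$ on $\Omega$ and
$$J_f(y+\lambda w)\ge\lambda H\bigl(B(y+\lambda w)\bigr)-\lambda^2\bigl(c_0+10\epsilon+\epsilon\|Bw\|^2+L^{-2}\|w\|^2\bigr).\tag{B.10}$$
This holds for all $y\in U$ and all centered $w$ with $|w|\le\lambda^{-1/2}$.

*Step 4: a test function.* Choose a coarse $\mu$ with $\{b\le8\mu\}\subset U$. Then choose a coarse $\tau$ with $\tau/\mu$ infinitesimal, and finally a coarse $\delta<\eta\tau/32$. Put
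$$\tilde f=\max(F+b/4,\ f+\mu)\ \text{ on }\Omega,\qquad\tilde f=F+b/4\ \text{ elsewhere.}$$
This function is convex on the positive orthant, and it equals $f+\mu$ on $\{b<3\mu\}$. Define $\Omega_0=\{b<2\mu\}$ and
$$\Xi(x,t)=-\tilde f-\epsilon|Mx|^2-b/4+\ell_1+\eta\hat t+(c_0+\eta/2)(t-\hat t).$$

Consider grid times $t\in[\hat t-\tau,\hat t]$. On $\Omega_0$ we have $\partial_t\overline W(Ax,t)=c_0+o(1)$, and everywhere this derivative is bounded by a real constant. So (B.7) gives
$$W-\Xi\le\mu+2\delta-\tfrac\eta4(\hat t-t)\ \text{ on }\Omega_0,\qquad W-\Xi\le0\ \text{ off }\Omega_0.$$
It also gives $(W-\Xi)(\hat x,\hat t)\ge\mu-2\delta$. Put
$$\mu_1=\mu+2\delta-\eta\tau/8,$$
so that $0<\mu_1<\mu-2\delta$. Then $W-\Xi\le\mu_1$ off $\Omega_0$. The same bound holds at the earliest grid time in the window, if that time is positive.

The number $g(M\bar x)/\lambda$ is a finite element of $\mathbb F$, so $\sigma$ changes it negligibly. By convexity and homogeneity, $g(Mx)/\lambda$ and $g(M'Ax)/\lambda'$ differ from it by $o(1)$ on $\Omega_0$. Hence (B.6) and (B.8) give, on $\Omega_0$ and within the window,
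$$S(x,t)\le\overline W(A\hat x,\hat t)+C_Q\theta+o(1)\le W(\hat x,\hat t)-\eta+o(1)=\Xi(x,t)-\eta+o(1).$$
Thus $S-\Xi\le\mu_1$ there. This also covers $t=0$, where $W=S$.

*Step 5: the supersolution inequality.* Let $x\in\Omega_0$, and let $X\in\mathcal X$ have mean $x$. In the $y$-coordinates write $X=y+v$, and put $v_1=v\,\mathbf 1\{|v|\le\lambda^{1/2}/2\}$. For any convex function, subtracting a tangent plane at $y$ shows that $J(y+v)\ge J(y+v_1)$.

Apply (B.10) to $y+v_1$, centered at its mean. The two quadratic terms in (B.10) are absorbed by the Jensen gaps of $\epsilon|M\cdot|^2$ and $b/8$. Therefore
$$J_{\tilde f+\epsilon|M\cdot|^2+b/8}(X)\ge\lambda H(MX)-C\lambda\,\mathbb E|v-v_1|-\lambda^2(c_0+10\epsilon).$$
The remaining multiple of $b$ pays for the large jumps, because
$$J_{b/8}(X)\ge\frac{\eta}{CL}\,\mathbb E\min(|v|^2,|v|)\ge\frac{\eta\lambda^{1/2}}{CL}\,\mathbb E|v-v_1|\ge C\lambda\,\mathbb E|v-v_1|.$$
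Since $10\epsilon=\eta/2$, we conclude that
$$\Xi(x,t)\ge\lambda H(MX)+\mathbb E\,\Xi(X,t-\lambda^2).$$

Together with Step 4, induction on $t$ in (B.3) gives $W-\Xi\le\mu_1$ throughout the time window. This contradicts $(W-\Xi)(\hat x,\hat t)\ge\mu-2\delta>\mu_1$. Proposition B.1 follows, and with it Theorem 3.2. ∎
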